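\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm,slashed}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\D}{\slashed{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\wto}{\rightharpoonup}

\begin{document}
\title{Existence of coupled Dirac-harmonic maps on closed manifolds of dimension at least three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On closed manifolds, index theory and the heat flow produce Dirac-harmonic maps whose map part is harmonic. In dimensions $m\ge3$, coupled solutions have been known only on special products. We prove a general existence theorem in these dimensions, allowing a conformal change of the domain metric. If a closed spin manifold has no harmonic spinors, then some conformal metric admits a coupled Dirac-harmonic map into a given closed target if and only if the target is not flat. For $m\equiv3\pmod4$, generic conformal classes and negatively curved targets, we obtain coupled solutions in every homotopy class.
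\end{abstract}
\tableofcontents

\section{Introduction}
\subsection{Dirac-harmonic maps}
Let $(M,g)$ be a closed connected Riemannian spin manifold of dimension $m$ with complex spinor bundle $\Sigma M$, and let $N$ be a closed connected Riemannian manifold with curvature tensor $R$. A map $u\colon M\to N$ determines a Dirac operator $\D^u$ on $\Sigma M\otimes_\R u^*TN$. Chen, Jost, Li and Wang \cite{CJLW} defined \emph{Dirac-harmonic maps} as the critical points of
\begin{equation}\label{action}
(u,\psi)\mapsto\frac12\int_M\big(|du|^2+(\psi,\D^u\psi)\big)\,dV .
\end{equation}
We write $\langle\cdot,\cdot\rangle$ for Hermitian products and $(\cdot,\cdot)$ for their real parts. The Euler--Lagrange equations are
\[
\tau(u)=\mathcal R(u,\psi),\qquad \D^u\psi=0,
\]
where $\tau(u)$ is the tension field and $(\mathcal R(u,\psi),v)=\frac12\sum_i(e_i\cdot R(v,du(e_i))\psi,\psi)$. A solution is \emph{coupled} if $u$ is not harmonic.

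\subsection{The existence problem on closed manifolds}
Ammann and Ginoux \cite{AG} used index theory to find harmonic spinors along harmonic maps. Jost, Sun and Zhu \cite{JSZ} treated certain cases with vanishing index, in particular K\"ahler targets. A heat flow intended to give a general existence theory was proposed in \cite{CJSZ}, and Wittmann \cite{W} proved its short time existence on closed manifolds when the kernel is one-dimensional over $\C$ or $\mathbb H$. Ammann \cite{A} then observed that $\mathcal R(u,\psi)$ vanishes wherever $\dim\ker\D^u$ is locally minimal. This applies to the flow of \cite{W}, and led him to ask whether coupled solutions exist on closed manifolds at all.

The first examples are recent. B\'ek\'esi \cite{B} constructed them on Riemannian products $S^1\times M'$, where $M'$ carries harmonic spinors satisfying a pointwise norm condition. Jost and Zhu \cite{JZ1,JZ2} solved the existence problem for maps from two-dimensional tori to oriented surfaces. They minimize the energy under a constraint that guarantees a kernel, and they identify the Lagrange multiplier with a spinor. Their proof uses an explicit description of the kernel on the torus.

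For $m\ge3$ the Dirichlet energy is supercritical. The general existence theorem for smooth harmonic maps into arbitrary targets is that of Eells and Ferreira \cite{EF}: every homotopy class contains a map which is harmonic for \emph{some metric conformal to $g$}. We work in this setting.

\subsection{Main results and overview of the proof}
From now on $m\ge3$, and we fix $p>m$. For $u_0\in W^{1,p}(M,N)$ put
\[
\cB(u_0):=\{u\in W^{1,p}(M,N)\mid u\text{ is homotopic to }u_0,\ |du|\le|du_0|\text{ a.e.}\}.
\]

If $N$ is not flat, there is a non-zero parallel subbundle $F\subset TN$ in which the restricted holonomy group fixes no non-zero vector. The endomorphisms of $F$ commuting with this group form a flat bundle $\mathcal Z$. We call a homotopy class $[u]$ \emph{untwisted} if $F$ can be chosen such that $u^*\mathcal Z$ has trivial monodromy. Every class that is trivial on $\pi_1(M)$ is untwisted. All classes are untwisted if the restricted holonomy group is $SO(\dim N)$ with $\dim N\ge3$, or if $N$ is a non-flat oriented surface.

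\begin{theorem}\label{main}
Let $N$ be non-flat and let $\alpha$ be a homotopy class of maps $M\to N$. If $m\not\equiv3\pmod4$, assume that $\alpha$ is untwisted. Suppose that there is $u_0\in\alpha$ with
\begin{equation}\label{hyp}
\ker\D^u=0\qquad\text{for all }u\in\cB(u_0).
\end{equation}
Then for some smooth metric conformal to $g$ there is a smooth coupled Dirac-harmonic map $(u,\psi)$ with $u\in\alpha$.
\end{theorem}

Taking $u_0$ constant, and noting that $\mathcal R=0$ for flat targets, we obtain the following criterion.

\begin{corollary}\label{cor}
Suppose that $(M,g)$ has no harmonic spinors. Then some metric conformal to $g$ admits a coupled Dirac-harmonic map to $N$ if and only if $N$ is not flat.
\end{corollary}

This applies to every conformal class with positive Yamabe constant. By \cite{ADH} it applies to generic conformal classes whenever the $KO$-index of $M$ vanishes, hence on every closed spin manifold of dimension $3,5,6,7\pmod8$. The statement is false for $m=2$, since Dirac-harmonic maps between round two-spheres are uncoupled \cite{Y}.

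The next two consequences concern prescribed homotopy classes and make no assumption on kernels.

\begin{theorem}\label{nonzero}
Let $m$ be even or $m\equiv1\pmod8$, and let $N$ be non-flat. For every $g$, every untwisted homotopy class contains a smooth Dirac-harmonic map with $\psi\ne0$ for some metric conformal to $g$.
\end{theorem}

\begin{theorem}\label{negative}
Let $m\equiv3\pmod4$ and let $N$ have dimension at least two and negative sectional curvature. For all $g$ in a $C^\infty$-residual set of metrics, every homotopy class contains a smooth coupled Dirac-harmonic map for some metric conformal to $g$.
\end{theorem}

The target metric is never changed. We have no control over the conformal factor, and we do not obtain coupled solutions when an index forces a kernel along every map in the class.

As in \cite{JZ2}, we minimize an energy on the set $Z$ of maps along which the Dirac operator has a kernel. As in \cite{EF}, the energy has growth $p>m$ and depends only on $|du|$, so that it can be traded for a conformal factor. There are two main difficulties.

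First, $Z$ is singular and has no explicit description, so a minimizer need not have a Lagrange multiplier. If it has none, we change the energy so that certain modifications of the map on balls of radius $\delta$ become almost free. These \emph{scatterers} move the small eigenvalues by an amount of order $\delta^{m-1}$. The new minimizers have to use them, and dilating a scatterer gives a new direction in the image of the linearized constraint. After finitely many steps a multiplier exists. This is Section~\ref{sec:constraint}.

Second, we need that $Z$ is not empty, that the minimizers are not harmonic, and, for $m\equiv3\pmod4$, that the multiplier has the right sign. In Section~\ref{sec:map} we construct a rapidly winding map $u_1\in Z$ whose level sets are so rigid that all maps in $\cB(u_1)$ induce nearly abelian connections on a small ball. This reduces all three questions to magnetic zero modes on $S^m$.

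\section{Preliminaries}
Until Section~\ref{sec:proofs} we fix $\alpha$ and $F$ as in Theorem~\ref{main}, and $\D^u$ denotes the restriction of the Dirac operator to $\Sigma M\otimes u^*F$. Let $X$ be the set of $W^{1,p}$-maps in $\alpha$. A \emph{unit} spinor has $L^2$-norm one. We pass to subsequences without changing notation.

\subsection{Dirac operators along Sobolev maps}
As in \cite{W}, we identify the bundles along uniformly close maps by parallel transport along shortest geodesics. Comparing $u\in X$ with a smooth map gives $\D^u=D+a$. Here $D$ is a smooth Dirac operator and $a$ is a \emph{potential}, that is, a Hermitian endomorphism of class $L^p$. It is affine in $du$, with coefficients smooth in $(x,u(x))$. Thus $u_k\wto u$ in $W^{1,p}$ implies $a_k\wto a$ in $L^p$.

Since $p>m$, the operator $D+a$ is self-adjoint with compact resolvent, and its eigenspinors lie in $W^{1,p}\subset C^0$. If $a_k\wto a$, then $a_k\to a$ as operators $W^{1,2}\to W^{-1,2}$ by Rellich's theorem. Hence the resolvents converge in norm, and unit eigenspinors with bounded eigenvalues subconverge uniformly. We set
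\[
\mu(D+a):=\min|\operatorname{spec}(D+a)|,\qquad \mu(u):=\mu(\D^u),\qquad Z:=\{u\in X\mid\mu(u)=0\}.
\]
The function $\mu$ is weakly continuous on bounded subsets of $X$. The derivative of $\D^u$ along $\exp_u(tv)$ is given by the Hermitian form
\[
b_u[v](\psi,\varphi):=\int_M\sum_i\langle e_i\cdot R(v,du(e_i))\psi,\varphi\rangle\,dV .
\]
For bounded spinors it is continuous in $v\in L^{p'}$, where $p'=p/(p-1)$.

\begin{lemma}\label{descent}
Let $D(\theta)=D+a(\theta)$, where $a$ is a $C^1$-map into $L^p$ on a closed Euclidean ball with center $\theta^0$ and radius $\tau$. Suppose all $D(\theta)$ are invertible and put $\mu_0=\mu(D(\theta^0))$. Then some $D(\theta)$ has a unit eigenspinor $\psi$, with eigenvalue $\lambda$, such that
\[
0<|\lambda|\le\mu_0,\qquad |(\partial_\theta D(\theta)\psi,\psi)_{L^2}|\le2\mu_0/\tau .
\]
\end{lemma}
\begin{proof}
The function $\mu(D(\theta))+2\mu_0|\theta-\theta^0|/\tau$ has an interior minimum $\theta$. Take $\psi$ with $|\lambda|=\mu(D(\theta))$. The function $\theta'\mapsto\|D(\theta')\psi\|_{L^2}$ bounds $\mu(D(\theta'))$ from above, with equality at $\theta$. Its gradient there is $\pm(\partial_\theta D(\theta)\psi,\psi)_{L^2}$.
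\end{proof}

\subsection{Holonomy and balanced spinors}
Let $\fh\subset\operatorname{End}F_y$ be the holonomy algebra. By the Ambrose--Singer theorem it is spanned by the parallel transports to $y$ of all curvature endomorphisms. The real associative algebra $\fA$ generated by $\fh$ is closed under transposition and annihilates no non-zero vector, so it contains the identity. Let $\fB^0$ and $\fB^1$ be the real spans of the operators $e_I\otimes A$, where $A\in\fA$ and $e_I$ is a Clifford monomial of even, respectively odd, degree.

Let $\cC$ be the bundle of real-linear endomorphisms of $\Sigma M\otimes u^*F$ that commute with $\fA$ and anticommute with Clifford multiplication by vectors. It is the tensor product of $u^*\mathcal Z$ with a bundle of $\operatorname{Spin}(m)$-invariant endomorphisms of $\Sigma M$. If $m\equiv3\pmod4$, the volume element acts as $\pm1$, and $\cC=0$. In all cases, therefore, \emph{$\cC$ is spanned by parallel sections}.

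We call $\psi$ \emph{balanced} if $(c\psi,\psi)_{L^2}=0$ for every parallel section $c$ of $\cC$. Such a $c$ anticommutes with $\D^u$. Hence eigenspinors with non-zero eigenvalue are balanced, and so are their $L^2$-limits.

\begin{lemma}\label{visible}
Suppose that evaluation at $x$ is injective on $\ker\D^u$. For every balanced $\psi\in\ker\D^u\setminus\{0\}$ there is a Hermitian $T\in\fB^1$ with $(T\psi(x),\psi(x))\neq0$.
\end{lemma}
\begin{proof}
Otherwise $\xi=\psi(x)$ satisfies $(T\xi,\xi)=0$ for all $T\in\fB^1$, so the real subspaces $\fB^0\xi$ and $\fB^1\xi$ are orthogonal. Let $c$ be $1$ on the first, $-1$ on the second and $0$ on their orthogonal complement. Then $c\in\cC_x$, and we extend it to a parallel section. The spinor $c\psi-\psi$ is harmonic and vanishes at $x$. Thus $c\psi=\psi$, and $\psi$ is not balanced.
\end{proof}

The definition and the lemma apply unchanged if an $\fh$-valued one-form is added to the connection.

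\section{Setup for the minimization argument}
\subsection{Admissible energies}
Put $e(u)=(1+|du|^2)^{p/2}$ and $E_\omega(u)=\int_M\omega\,e(u)\,dV$. An \emph{admissible energy} is a finite sum
\[
E=E_{\omega_0}+\sum_{i\ge1}P_i(E_{\omega_i}),
\]
where $\omega_0>0$ and $\omega_i\ge0$ are smooth, and the $P_i\ge0$ are non-decreasing $C^1$-functions with bounded derivative. Each term is weakly lower semicontinuous, so $E$ attains its minimum on $Z$ if $Z\ne\emptyset$. If $u_k\wto u$ and $E(u_k)\to E(u)$, then $E_{\omega_0}(u_k)\to E_{\omega_0}(u)$, and $u_k\to u$ strongly by uniform convexity. Moreover
\begin{equation}\label{dE}
dE(u)[v]=\int_Mf\,(du,\nabla v)\,dV,\qquad f=p\,\omega\,(1+|du|^2)^{p/2-1},
\end{equation}
with the smooth positive weight $\omega=\omega_0+\sum P_i'(E_{\omega_i}(u))\omega_i$.

\begin{lemma}\label{regular}
Suppose $\D^u\psi=0$ and $dE(u)=-s\,b_u[\cdot](\psi,\psi)$ with $s\ge0$. Then $u$ and $\psi$ are smooth, and $(u,\sqrt{2s}\,f^{-\frac{m-1}{2(m-2)}}\psi)$ is Dirac-harmonic for the metric $f^{\frac2{m-2}}g$.
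\end{lemma}
\begin{proof}
Regularity follows by the usual freezing argument. Embed $N$ in Euclidean space. Since $\psi$ is bounded, $|\operatorname{div}(f\,du)|\le Ce(u)$. On a ball $B_r$ let $w$ solve the homogeneous system with $\omega$ and $g$ frozen, and with the boundary values of $u$. The convex hull property gives $|u-w|\le Cr^{1-m/p}$. Testing both systems with $u-w$ yields
\[
\int_{B_r}|V(du)-V(dw)|^2\le Cr^{1-m/p}\int_{B_r}e(u),\qquad V(\xi)=(1+|\xi|^2)^{\frac{p-2}4}\xi .
\]
By \cite{U,GM}, the supremum of $e(w)$ on $B_{r/2}$ and the square of a scaled H\"older seminorm of $V(dw)$ there are bounded by a constant times the mean of $e(w)$ over $B_r$. Campanato's iteration gives first $\int_{B_r}e(u)\le C_\varepsilon r^{m-\varepsilon}$ for all $\varepsilon>0$, and then H\"older continuity of $du$. Difference quotients and Schauder estimates for the two equations give smoothness.

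In the new metric, \eqref{dE} is the first variation of the Dirichlet energy. The spinor term of \eqref{action} is conformally invariant under the stated rescaling of $\psi$.
\end{proof}

We will use the following \emph{filling}. Suppose $\delta$ is small compared with a bound for $\int_Ae(u)$, where $A=B_{3\delta}(x)\setminus B_{2\delta}(x)$. Take $y\in u(A)$ and a cut-off function $\chi$ that is $0$ on $B_{2\delta}$ and $1$ outside $B_{3\delta}$. Let $u^\flat$ equal $y$ on $B_{2\delta}$, $\exp_y(\chi\exp_y^{-1}u)$ on $A$, and $u$ elsewhere. Morrey's inequality gives
\begin{equation}\label{fill}
\int_{B_{3\delta}}e(u^\flat)\le C\int_Ae(u).
\end{equation}

\subsection{Good maps and calm energies}
Fix an open set $\Omega\subset M$. We call $u\in Z$ \emph{good} if the following hold.
\begin{enumerate}
\item[(G1)] Evaluation at some point $x\notin\overline\Omega$ is injective on $\ker\D^u$.
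\item[(G2)] There is a smooth convex function $\phi\ge0$ on a neighborhood of $u(\overline\Omega)$ which vanishes near $u(\partial\Omega)$, but not on all of $u(\Omega)$. If $m\equiv3\pmod4$, then in addition $b_u[v_\phi]$ is negative definite on $\ker\D^u$, where $v_\phi=1_\Omega\,(\operatorname{grad}\phi)\circ u$.
\end{enumerate}
The points $x$ in (G1) form an open set, and all conditions are strict. This gives the following lemma, whose hypotheses hold in particular if $u_k\wto u$ in $X$.

\begin{lemma}\label{open}
Let $u$ be good and $u_k\in Z$. Suppose that, away from a finite subset of $M\setminus\overline\Omega$, we have $u_k\wto u$ in $W^{1,p}_{\rm loc}$, and every sequence of unit harmonic spinors along $u_k$ subconverges locally uniformly to a unit harmonic spinor along $u$. Then $u_k$ is good for large $k$.
\end{lemma}

We call an admissible energy \emph{good} if $Z\neq\emptyset$ and all its minimizers on $Z$ are good.

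\begin{lemma}\label{start}
If $u_1\in Z$ and every map in $Z\cap\cB(u_1)$ is good, then there is a good energy.
\end{lemma}
\begin{proof}
Let $(\omega_i)$ be a sequence of smooth non-negative functions which is dense among the non-negative continuous functions. Let $P$ be as above, vanishing exactly on $(-\infty,0]$. Set
\[
E^{(k)}(u)=\int_Me(u)+k\sum_{i\le k}P\big(E_{\omega_i}(u)-E_{\omega_i}(u_1)\big).
\]
Minimizers $u^{(k)}$ on $Z$ satisfy $E^{(k)}(u^{(k)})\le\int_Me(u_1)$. Each weak limit $u$ thus has $E_{\omega_i}(u)\le E_{\omega_i}(u_1)$ for all $i$, and lies in $Z\cap\cB(u_1)$. By Lemma~\ref{open}, $E^{(k)}$ is good for large $k$.
\end{proof}

Following the terminology of optimization \cite{C}, we call $E$ \emph{calm} if $E\ge\min_ZE-C\mu$ on $X$ for some $C$.

\begin{proposition}\label{multiplier}
If there is a good calm energy, then the conclusion of Theorem~\ref{main} holds.
\end{proposition}
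\begin{proof}
Let $u_k$ minimize $E+k\mu^2$ on $X$. Then $E(u_k)+k\mu(u_k)^2\le\min_ZE$, so calmness gives $k\mu(u_k)\le C$. The $u_k$ subconverge weakly to a minimizer $u$ on $Z$, with convergence of energies, hence strongly.

Let $\psi_k$ be a unit eigenspinor with eigenvalue $\lambda_k=\pm\mu(u_k)$. Since $\mu(u')^2\le\|\D^{u'}\psi_k\|^2_{L^2}$, with equality at $u'=u_k$,
\[
dE(u_k)+2k\lambda_k\,b_{u_k}[\cdot](\psi_k,\psi_k)=0 .
\]
In the limit $dE(u)=-s\,b_u[\cdot](\psi,\psi)$, where $s\in\R$ and $\psi$ is a unit harmonic spinor.

If $m\not\equiv3\pmod4$, there is a parallel real-linear isometry of $\Sigma M$ that anticommutes with Clifford multiplication \cite{Fr}: the chirality operator for even $m$, and a real or quaternionic structure otherwise. Applying it to $\psi$ reverses the sign of $b_u[\cdot](\psi,\psi)$, so we may assume $s\ge0$. If $m\equiv3\pmod4$, then
\[
dE(u)[v_\phi]=\int_\Omega f\operatorname{tr}\operatorname{Hess}\phi(du,du)\ge0,
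\]
and (G2) gives $s\ge0$. Now Lemma~\ref{regular} applies. If $u$ were harmonic, $\phi\circ u$ would be a non-zero subharmonic function with compact support in $\Omega$, which is impossible.
\end{proof}

\section{The constraint equation}\label{sec:constraint}
In this section we turn a good energy into one that is good and calm.

\subsection{Scatterers}
Let $\Gamma(x)=-|S^{m-1}|^{-1}|x|^{-m}x\cdot{}$ be the fundamental solution of the Euclidean Dirac operator. For a compactly supported potential $q$ on $\R^m$, the operator $\Psi\mapsto\Gamma*(q\Psi)$ is compact on bounded continuous spinors. We call $q$ \emph{non-resonant} if $-1$ is not an eigenvalue. In that case each constant spinor $\xi$ determines
\[
\Psi_\xi=\xi-\Gamma*(q\Psi_\xi),\qquad T(q)\xi:=\int_{\R^m}q\Psi_\xi .
\]
Convolution with $\Gamma$ is symmetric. Hence $T(q)$ is Hermitian, and its variation is $\langle\dot T\xi,\eta\rangle=\int\langle\dot q\Psi_\xi,\Psi_\eta\rangle$. For real $s\ne0$ we have
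\begin{equation}\label{scale}
T\big(s^{-1}q(\cdot/s)\big)=\operatorname{sgn}(s)|s|^{m-1}T(q).
\end{equation}

\begin{lemma}\label{safe}
There is $\varepsilon_0>0$ with the following property. Let $w\in W^{1,p}_{\rm loc}(\R^m,N)$ equal $y$ outside a ball, with $\|dw\|_{L^m}\le\varepsilon_0$. Then $w$ is null-homotopic relative to the exterior of the ball. In a trivialization of $w^*F$ that is the standard one there, the potential of $\D^w$ is non-resonant.
\end{lemma}
\begin{proof}
Embed $N$ in Euclidean space. As in \cite{SU}, Poincar\'e's inequality shows that all mollifications of $w$ stay within $C\varepsilon_0$ of $N$. They tend to $y$ as the scale tends to infinity, and projecting them to $N$ gives a null-homotopy. A resonance is a harmonic spinor $\Psi=O(|x|^{1-m})$. The Schr\"odinger--Lichnerowicz formula, valid here by approximation, and the Kato and Sobolev inequalities give
\[
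\|\nabla\Psi\|^2_{L^2}\le C\int|dw|^2|\Psi|^2\le C'\varepsilon_0^2\|\nabla\Psi\|^2_{L^2}.
\]
So $\Psi=0$ if $\varepsilon_0$ is small.
\end{proof}

We call such a map a \emph{scatterer at $y$} and write $T(w)$ for its matrix. This matrix does not depend on the trivialization, because $\Psi_\xi=\xi-\Gamma T\xi+O(|x|^{-m})$ at infinity.

\begin{lemma}\label{euler}
If a scatterer $w$ is constant outside $B_2$, there is a $W^{1,p}$-vector field $v$ along $w$, supported in $B_3$, such that for all $\xi,\eta$
\[
\langle T(w)\xi,\eta\rangle=\int\sum_i\langle e_i\cdot R(v,\partial_iw)\Psi_\xi,\Psi_\eta\rangle .
\]
\end{lemma}
\begin{proof}
For smooth $w$, differentiating \eqref{scale} at $s=1$ gives the identity with $v(x)=-dw_x(x)/(m-1)$. Both sides are continuous in $w\in W^{1,p}$, so it holds in general with this $v\in L^p$. The right-hand side is a continuous linear map from $L^p$ to a finite-dimensional space, and its image does not change on restriction to a dense subspace.
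\end{proof}

\begin{lemma}\label{span}
For every $y\in N$ and $\varepsilon>0$, the real span of the matrices $T(w)$ of smooth scatterers at $y$ with $\|dw\|_{L^m}<\varepsilon$ contains all Hermitian elements of $\fB^1$.
\end{lemma}
\begin{proof}
The span decreases with $\varepsilon$, so for small $\varepsilon$ it is a fixed space $\mathcal S$.

In the radial gauge at a point $y'$, the connection form along $\exp_{y'}\varphi$ is
\begin{equation}\label{radial}
\tfrac12R_{y'}(\varphi,d\varphi)+O(|\varphi|^2|d\varphi|).
\end{equation}
For $\varphi=t(\varphi_1v_1+\varphi_2v_2)$ with $\varphi_i\in C_c^\infty(\R^m)$, this gives $T=t^2\,\zeta\otimes R_{y'}(v_1,v_2)+O(t^3)$. The vector $\zeta=\int\varphi_1\nabla\varphi_2$ is arbitrary. Surround this map by an annulus on which it runs radially along a given path from $y'$ to $y$. With a logarithmic parametrization the annulus contributes arbitrarily little to $\|dw\|_{L^m}$, and it conjugates $T$ by parallel transport. Hence $\R^m\otimes\fh\subset\mathcal S$.

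Next, place two scatterers with matrices $T_1,T_2$ at far distant points $x_1,x_2$. The field scattered by each is an incoming field for the other, so the combined matrix is
\[
T_1+T_2-T_1\Gamma(x_1-x_2)T_2-T_2\Gamma(x_2-x_1)T_1+O(|x_1-x_2|^{-m}).
\]
Therefore $T_1\zeta T_2-T_2\zeta T_1\in\mathcal S$ for all $T_1,T_2\in\mathcal S$ and $\zeta\in\R^m$.

For odd $k\le m$ let $\fA_k$ be the set of $A\in\fA$ with $e_I\otimes A\in\mathcal S$ whenever $|I|=k$. Its elements are skew-symmetric for $k\equiv1$ and symmetric for $k\equiv3\pmod 4$. For $A\in\fA_k$ and $Y\in\fh$, the space $\mathcal S$ contains
\[
e_Ie_le_j\otimes AY-e_je_le_I\otimes YA .
\]
Taking $j=l$ gives $AY-YA\in\fA_k$. Taking $j\ne l$ both outside $I$, or both in $I$, gives $AY+YA\in\fA_{k\pm2}$ whenever $1\le k\pm2\le m$. So $\fA_k+\fA_{k+2}$ is a left ideal of $\fA$ for $k+2\le m$.

Since $m\ge3$ and $\fh\subset\fA_1$, we get $\fA_1+\fA_3=\fA$. Inductively, $\fA_k$ contains $\fh$ or the identity, so $\fA_k+\fA_{k+2}=\fA$. Thus each $\fA_k$ contains all elements of $\fA$ of the appropriate symmetry.
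\end{proof}

\subsection{Inserting small scatterers}\label{sec:insert}
Let $D$ be a smooth twisted Dirac operator on a closed manifold, and let $a_k\wto a$ be potentials. Let $\delta_k\to0$ and $x_{j,k}\to x_j$ for $j=1,\dots,l$, with $d(x_{i,k},x_{j,k})/\delta_k\to\infty$ for $i\ne j$. The limits $x_j$ may coincide. Let $q_{j,k}\wto q_j$ be potentials supported in $B_4\subset\R^m$, with $q_j$ non-resonant. Using normal coordinates at the $x_{j,k}$, put
\[
D_k^0=D+a_k,\qquad Q_k=\sum_j\delta_k^{-1}q_{j,k}(\cdot/\delta_k),\qquad D_k=D_k^0+Q_k .
\]
Let $K=\ker(D+a)$, and define $\bT_j\in\operatorname{End}K$ by $\langle\bT_j\psi,\varphi\rangle_{L^2}=\langle T(q_j)\psi(x_j),\varphi(x_j)\rangle$.

This setting covers the following situation for maps. Suppose that $u_k^0\wto u$, that $u_k=u^0_k$ outside the balls $B_{3\delta_k}(x_{j,k})$, and that the rescalings of $u_k$ converge weakly in $W^{1,p}(B_4)$ to scatterers $w_j$ which are constant outside $B_2$. Compare the rescaled $u_k$ with a smooth approximation of $w_j$, trivialize the bundle along the latter as in Lemma~\ref{safe}, and compare the constant $u(x_j)$ with $u_k^0$. This identifies $u_k^*F$ with $(u_k^0)^*F$, by the identity outside the balls, so that $\D^{u_k}=D_k$ and $\D^{u_k^0}=D_k^0$. For large $k$ the maps $u_k$ and $u_k^0$ are homotopic.

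\begin{lemma}\label{blow}
Let $\psi_k$ be bounded in $L^2$, with $\|D_k\psi_k\|_{L^p}\le C(1+\|\psi_k\|_{L^\infty})$. Then $\psi_k$ is bounded in $L^\infty$. A subsequence converges, locally uniformly away from the $x_j$, to a continuous $\psi$, and $D_k\psi_k\wto(D+a)\psi$. The rescalings of $\psi_k$ at $x_{j,k}$ converge uniformly on $B_4$ to the solution $\Psi_{\psi(x_j)}$ for $q_j$. In particular, if $\varphi_k\to\varphi$ uniformly, then
\begin{equation}\label{pair}
\delta_k^{1-m}\langle Q_k\psi_k,\varphi_k\rangle_{L^2}\to\sum_j\langle T(q_j)\psi(x_j),\varphi(x_j)\rangle .
\end{equation}
\end{lemma}
\begin{proof}
Assume first that $\psi_k$ is bounded in $L^\infty$. With $G=(D-i)^{-1}$ we have
\[
\psi_k=h_k-GQ_k\psi_k,\qquad h_k=G\big(D_k\psi_k-(i+a_k)\psi_k\big).
\]
The $h_k$ are bounded in $W^{1,p}$ and subconverge uniformly to some $\psi$. The rescalings $\Psi_{j,k}$ are bounded in $W^{1,p}(B_4)$ by elliptic estimates, and subconverge uniformly to some $\Psi_j$. Near the diagonal the kernel of $G$ is $\Gamma(x-y)+o(|x-y|^{1-m})$. Since $\Gamma\in L^{p'}_{\rm loc}$,
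\begin{equation}\label{tail}
|GQ_k\psi_k|(x)\le C\sum_j\|\Psi_{j,k}\|_{L^\infty(B_4)}\min\{1,\delta_k/d(x,x_{j,k})\}^{m-1},
\end{equation}
and in the limit $\Psi_j=\psi(x_j)-\Gamma*(q_j\Psi_j)$. This proves all convergence statements.

If $\|\psi_k\|_{L^\infty}\to\infty$, apply the above to $\psi_k/\|\psi_k\|_{L^\infty}$. Then $\psi=0$, so $\Psi_j=0$ by non-resonance. Now \eqref{tail} gives uniform convergence to zero, a contradiction.
\end{proof}

In particular $\dim\ker D_k\le\dim K$ for large $k$. Let $K_k^0$ be the spectral subspace of $D_k^0$ belonging to the $\dim K$ eigenvalues that tend to zero.

\begin{lemma}\label{remove}
Suppose $\dim\ker D_k=\dim K$. If $\varphi_k\in K^0_k$ converges to $\varphi$, then $\delta_k^{1-m}D_k^0\varphi_k\to-\sum_j\bT_j\varphi$.
\end{lemma}
\begin{proof}
Every $\psi\in K$ is a limit of elements $\psi_k\in\ker D_k$. We have $\langle\psi_k,D_k^0\varphi_k\rangle_{L^2}=-\langle Q_k\psi_k,\varphi_k\rangle_{L^2}$ and $D_k^0\varphi_k\in K_k^0$. The pairing of $\ker D_k$ with $K_k^0$ converges to the inner product of $K$, so the claim follows from \eqref{pair}.
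\end{proof}

We now let the sizes vary. Let the $q_j$ be smooth, and let $q_j(\theta_j)$ be the dilation of $q_j$ with matrix $\theta_jT(q_j)$. The parameter $\theta$ ranges over the closed ball $\Theta\subset\R^l$ of small radius $\tau$ about $\mathbf1=(1,\dots,1)$. Suppose that $q_{j,k}(\theta_j)\to q_j(\theta_j)$ in $C^1(\Theta,L^p)$, and write $D_k(\theta)$ for the resulting operators.

For maps, this arises when $u_k^0$ is constant on the balls $B_{2\delta_k}(x_{j,k})$ and we insert dilations of smooth scatterers $w_j$ at $u(x_j)$. The constants are matched by composing $w_j$ with diffeomorphisms of $N$ that tend smoothly to the identity.

If $\psi_k\to\psi$ are unit eigenspinors of $D_k(\theta^k)$ whose eigenvalues tend to zero, then Lemma~\ref{blow} and the formula for $\dot T$ give
\begin{equation}\label{slope}
\delta_k^{1-m}(\partial_\theta D_k(\theta^k)\psi_k,\psi_k)_{L^2}\to J(\psi):=\big((\bT_j\psi,\psi)_{L^2}\big)_{j=1}^l .
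\end{equation}

\begin{lemma}[Creating a kernel]\label{close}
Let $\kappa\ge0$. Assume that $|J(\psi)|>2\kappa/\tau$ for every limit $\psi$ as above for which the eigenvalues are non-zero. Assume also that there are unit spinors $\varphi_k$ converging uniformly to $\varphi\in K$, such that
\[
\sum_j\bT_j\varphi=0,\qquad\|D_k^0\varphi_k-\lambda_k\varphi_k\|_{L^1}=o(\delta_k^{m-1}),\qquad|\lambda_k|\le\kappa\delta_k^{m-1}.
\]
Then for large $k$ there is $\theta^k\in\Theta$ with $\ker D_k(\theta^k)\ne0$.
\end{lemma}
\begin{proof}
Suppose that all $D_k(\theta)$ are invertible along a subsequence. Write $D_k(\mathbf1)\psi_k=\varepsilon_k\varphi_k$ with $\psi_k$ a unit spinor and $\varepsilon_k>0$. Apply Lemma~\ref{blow} to $\psi_k/(1+\varepsilon_k)$, and use
\[
\varepsilon_k=\langle\psi_k,D_k^0\varphi_k\rangle_{L^2}+\langle Q_k\psi_k,\varphi_k\rangle_{L^2}.
\]
This shows first that $\varepsilon_k\to0$, so the limit of $\psi_k$ lies in $K$. By \eqref{pair} and $\sum\bT_j\varphi=0$, the last term is then $o(\delta_k^{m-1})$. Hence $\mu(D_k(\mathbf1))\le\varepsilon_k\le(\kappa+o(1))\delta_k^{m-1}$. Lemma~\ref{descent} and \eqref{slope} produce a limit with $|J|\le2\kappa/\tau$, contrary to the assumption.
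\end{proof}

\subsection{Construction of a calm energy}
For $u\in Z$ let $S_u$ be the real vector space of all Hermitian forms $b_u[v]$ on $\ker\D^u$. With $d=\dim_\C\ker\D^u$, define the \emph{defect}
\[
\nu(u)=d^3-\dim S_u\ge0 .
\]
Since $\dim S_u\le d^2$, the defect drops if $d$ drops, or if $d$ is unchanged and $\dim S_u$ grows. Let $\nu(E)$ be the largest defect of a minimizer of $E$ on $Z$. It is finite by weak compactness.

\begin{proposition}\label{improve}
If $E$ is good but not calm, there is a good energy $E'$ with $\nu(E')<\nu(E)$.
\end{proposition}
\begin{proof}
\textbf{Step 1: Choice of scales.}
Let $c=\min_ZE$ and $h(r)=c-\min\{E(u)\mid\mu(u)\le r\}$. By lower semicontinuity $h(r)\to0$ as $r\to0$. A bound $h(r)-h(r/2)\le Cr$ for small $r$ would sum to $h(r)\le2Cr$ and imply calmness. So there are $r_k\to0$ with
\begin{equation}\label{gain}
\big(h(r_k)-h(r_k/2)\big)/r_k\to\infty .
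\end{equation}
Let $\bar u_k$ minimize $E$ on $\{\mu\le r_k\}$. Then $\bar u_k\wto\bar u$, a minimizer on $Z$. Let $x$ be a point as in (G1) for $\bar u$.

\textbf{Step 2: Choice of scatterers.}
Put $\eta=\varepsilon_0^m/2$. By Lemma~\ref{span} and \eqref{scale}, there are smooth scatterers $w_1,\dots,w_l$ at $\bar u(x)$, constant outside $B_{1/2}$ and with $\int|dw_j|^m<\eta$, whose matrices come in pairs $\pm T$ and span a space containing the Hermitian part of $\fB^1$. Choose smooth $\rho_j>|dw_j|$ on $\overline B_2$ with $\int_{B_2}\rho_j^m<\eta$. Choose $\tau$ so small that all dilations $w_{j,\theta}$, $\theta\in\Theta$, are constant outside $B_1$ and satisfy $|dw_{j,\theta}|<\rho_j$.

By Lemma~\ref{visible} and compactness, there is $\kappa>0$ with $|J(\psi)|>2\kappa/\tau$ for all balanced unit $\psi\in\ker\D^{\bar u}$. Define $\delta_k$ by $\kappa\delta_k^{m-1}=r_k$. Take $l$ balls of radius $\delta_k^{1/(2m)}$ that converge to $x$ and are at least that far apart. By Fubini's theorem they contain points $x_{j,k}$ with
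\begin{equation}\label{sites}
\int_{B_{4\delta_k}(x_{j,k})}e(\bar u_k)\le\delta_k^{m-1}.
\end{equation}

\textbf{Step 3: The new energies.}
Let $E^\circ_k$ be obtained from $E$ by multiplying all weights by a cut-off function that vanishes on the $B_{\delta_k}(x_{j,k})$ and is $1$ outside the $B_{2\delta_k}(x_{j,k})$. Choose non-negative $\chi\in C_c^\infty(B_4\setminus\overline B_1)$ and $\varrho_j\in C_c^\infty(B_3)$, with $\chi=1$ on $B_3\setminus B_2$ and $\varrho_j=\rho_j^{m-p}$ on $B_2$. In normal coordinates at $x_{j,k}$, put
\[
A_{j,k}(u)=\int\chi(\cdot/\delta_k)\,e(u),\qquad I_{j,k}(u)=\delta_k^{p-m}\int\varrho_j(\cdot/\delta_k)\,e(u).
\]
Choose $P$ with $P=0$ on $(-\infty,\eta]$ and $P(2\eta)>c$, and define the admissible energy
\[
E_k=E_k^\circ+\sum_j\big(\Lambda A_{j,k}+\delta_k^mI_{j,k}+P(I_{j,k})\big).
\]
Let $u^\flat$ denote the filling of $u$ at all points $x_{j,k}$. By \eqref{fill}, and since the $P_i$ are Lipschitz, we can fix $\Lambda$ independent of $k$ such that
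\begin{equation}\label{compare}
E(u^\flat)\le E_k(u)\qquad\text{whenever }E_k(u)\le c .
\end{equation}

By \eqref{sites}, \eqref{fill} and H\"older's inequality, the potentials of $\bar u_k$ and $\bar u_k^\flat$ differ by $O(\delta_k^{m-1/p})$ in $L^1$. So Lemma~\ref{close} applies to $\bar u_k^\flat$, with $\varphi_k$ an eigenspinor along $\bar u_k$ for the eigenvalue $\pm\mu(\bar u_k)$. Inserting suitable $w_{j,\theta}$ into $\bar u_k^\flat$ therefore gives a map in $Z$. For this map $I_{j,k}<\eta$ when $k$ is large, and we obtain
\begin{equation}\label{upper}
\min_ZE_k\le c-h(r_k)+Cr_k\le c .
\end{equation}

\textbf{Step 4: The new minimizers are good.}
Let $u_k$ be any minimizers of $E_k$ on $Z$. Then $I_{j,k}(u_k)\le2\eta$. The rescalings of $u_k$ at $x_{j,k}$ thus subconverge weakly in $W^{1,p}(B_4)$ to maps $\tilde w_j$. These are constant outside $B_2$, because there the rescaled $p$-energy is $O(\delta_k^{p-m})$. Moreover
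\[
\int|d\tilde w_j|^m\le\Big(\int_{B_2}\rho_j^{m-p}|d\tilde w_j|^p\Big)^{m/p}\Big(\int_{B_2}\rho_j^m\Big)^{1-m/p}\le2\eta ,
\]
so they are scatterers. By \eqref{compare}, $u_k^\flat\wto u$ with $E(u)\le c$. We are in the situation of Section~\ref{sec:insert}, and Lemma~\ref{blow} gives $u\in Z$. Hence $u$ is a minimizer of $E$ on $Z$. By Lemma~\ref{open}, $u_k$ is good for large $k$.

\textbf{Step 5: The defect drops.}
Suppose $\nu(u_k)\ge\nu(E)\geq\nu(u)$ along a subsequence. Then $\ker\D^{u_k}$ and $K=\ker\D^u$ have the same dimension, and $\dim S_{u_k}\le\dim S_u$. Identify these kernels by convergent orthonormal bases.

The space $S_u$ is spanned by variations supported away from $x$, so each of its elements is a limit of elements of $S_{u_k}$. By the dimension inequality, every limit of elements of $S_{u_k}$ then lies in $S_u$. Transplant the vector field of Lemma~\ref{euler} for $\tilde w_j$ to $B_{3\delta_k}(x_{j,k})$ and multiply it by $\delta_k^{1-m}$. By Lemma~\ref{blow}, the corresponding elements of $S_{u_k}$ converge to the form $\tilde\bT_j$ defined by $T(\tilde w_j)$. Hence
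\[
\sum_j\tilde\bT_j=b_u[v]\quad\text{on }K
\]
for some $W^{1,p}$-vector field $v$ along $u$.

Transport $v$ to a field $v_k$ along $u_k^\flat$, and set $u_k'=\exp_{u_k^\flat}(\delta_k^{m-1}v_k)$. Let $\psi_k\to\psi\in K$ be unit eigenspinors along $u_k'$ with eigenvalues $\lambda_k=\pm\mu(u_k')$. Choose $\varphi_k\in K_k^0$ with $\varphi_k\to\psi$. Lemma~\ref{remove} gives
\[
\delta_k^{1-m}\lambda_k\langle\psi_k,\varphi_k\rangle_{L^2}=\delta_k^{1-m}\langle\psi_k,\D^{u_k'}\varphi_k\rangle_{L^2}\to-\sum_j\langle\psi,\tilde\bT_j\psi\rangle_{L^2}+b_u[v](\psi,\psi)=0 .
\]
So $\mu(u_k')\le r_k/2$ for large $k$. With \eqref{compare} and \eqref{upper} we get
\[
c-h(r_k/2)\le E(u_k')\le E(u_k^\flat)+Cr_k\le c-h(r_k)+C'r_k,
\]
contradicting \eqref{gain}. As the minimizers $u_k$ were arbitrary, $E'=E_k$ works for large $k$.
\end{proof}

\section{Construction of a good energy}\label{sec:map}
\subsection{Magnetic zero modes on the sphere}
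In this section $D$ is the Dirac operator of the round sphere $S^m$. For odd $m$, the zero modes below are those of Loss--Yau \cite{LY} and Dunne--Min \cite{DM}.

\begin{lemma}\label{magnetic}
There is a smooth real one-form $\beta$ on $S^m$ such that $D_t=D+it\beta\cdot{}$ has the following properties.
\begin{enumerate}
\item[(i)] $D_t$ is invertible for $|t|<1$.
\item[(ii)] For $t=\pm1$, the kernel is one-dimensional if $m$ is odd, and one-dimensional in each chirality if $m$ is even.
\item[(iii)] If $m\equiv3\pmod4$, then $(D\sigma,\sigma)_{L^2}>0$ for all non-zero $\sigma\in\ker D_{\pm1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Charge conjugation identifies $\ker D_t$ with $\ker D_{-t}$. We realize spinors on $\R^{2l}=\C^l$ as $\Lambda^*\C^l$, with $\zeta\cdot{}=\zeta\wedge{}-(\zeta\wedge{})^*$.

\textbf{Step 1: $m=2l-1$.}
The operator $D$ has no eigenvalue in $(-\frac m2,\frac m2)$. The eigenspaces for $\pm\frac m2$ consist of Killing spinors and correspond to the constant spinors $\Phi$ on $\C^l$ of the two chiralities \cite{Baer}. Let $\beta=\frac m2\xi$, where $\xi(x)=ix$ is the Hopf field. Then (i) holds because $|\beta|=\frac m2$.

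If $D_t\sigma=0$ with $t=\pm1$, then $\|D\sigma\|_{L^2}=\frac m2\|\sigma\|_{L^2}$. So $\sigma=\sigma_++\sigma_-$ with $D\sigma_\pm=\pm\frac m2\sigma_\pm$. Since $it\xi\cdot{}$ is an involution, the equation is equivalent to $it\xi\cdot\sigma_\pm=\mp\sigma_\pm$. Thus $\ker D_1\oplus\ker D_{-1}$ is spanned by those $\Phi$ on which $\xi(x)\cdot x\cdot{}$ acts by a constant $\pm i$, for all unit $x$. Testing with the basis vectors shows $\Phi\in\Lambda^0$ or $\Phi\in\Lambda^l$, and both do occur. This proves (ii). For even $l$ the two have the same chirality, so (iii) holds after a reflection of $S^m$ if necessary.

\textbf{Step 2: A zero mode for $m=2l$.}
Write $x=z_1e_1+z'\in\C^l$ with $z'\perp e_1$. The Euclidean Dirac operator is
\[
D_{\R^m}=2\sum_j\big(e_j\wedge\partial_{\bar z_j}-(e_j\wedge{})^*\partial_{z_j}\big).
\]
Consider $\sigma=f_1+f_2\,e_1\wedge z'$ with $f_1=c_1(|x|)\bar z_1$ and $f_2=c_2(|x|)$. Choose $c_1,c_2$ smooth, complex-valued and nowhere zero, with $(c_1,c_2)=(1-l,1)$ near $0$ and $c_1=c_2=|x|^{-m}$ near infinity. Then $\sigma$ is harmonic near $0$, and near infinity it is a multiple of $\Gamma e_1$. Direct differentiation gives $iD_{\R^m}\sigma=G_1e_1+G_2z'$, with smooth $G_1,G_2$ supported in an annulus. For a vector field $\beta=Ae_1+Bz'$ we have
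\[
\beta\cdot\sigma=(f_1A+f_2|z'|^2\bar B)e_1+(f_1B-f_2\bar A)z' .
\]
The resulting linear system for $(A,\bar B)$ has determinant $|f_1|^2+|f_2|^2|z'|^2$, which is positive for $x\ne0$. So $D_{\R^m}\sigma+i\beta\cdot\sigma=0$ for a smooth compactly supported $\beta$. By conformal covariance, $\sigma$ gives a zero mode on $S^m$.

\textbf{Step 3: Simplicity for even $m$.}
After multiplying this $\beta$ by a constant, (i) holds and $K=\ker D_1\ne0$. Among all smooth $\beta$ with these two properties, choose one with $\dim K$ minimal. Both chiralities of $K$ have the same dimension $d$, since the index is zero. Suppose $d\ge2$. In an analytic orthonormal basis, the restriction of $D_t$ to its small eigenspaces is $(t-1)^n(H+O(t-1))$ for some $n\ge1$ and $H\ne0$.

Apply Lemma~\ref{span} to the target $S^2$. It provides compactly supported one-forms on $\R^m$ whose matrices span all chirality-reversing Hermitian endomorphisms. By the proof of Lemma~\ref{safe}, they remain non-resonant when multiplied by $t\in[0,1]$. By unique continuation, non-zero elements of $K$ of opposite chirality are simultaneously non-zero on a dense set. Using \eqref{scale}, we can therefore choose finitely many of these one-forms, at suitable points, such that:
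\begin{itemize}
\item $\bT=\sum\bT_j$ has rank two and is not a real multiple of $H$. (Take an off-diagonal block of rank one, and multiply it by $i$ if necessary.)
\item $J(\psi)\ne0$ for all unit $\psi\in K$ whose two chiral parts have equal norm. (Add pairs $\pm T$ and use compactness.)
\end{itemize}
Choose $\tau$ so small that $\sum\theta_j\bT_j\notin\R H$ on $\Theta$. Since $\bT$ has a kernel, Lemma~\ref{close} with $\kappa=0$ gives smooth one-forms $\beta_k$ for which $D+i\beta_k$ has a kernel.

Let $t_k\in(0,1]$ be the first value for which $D+it_k\beta_k$ has a kernel. By Lemma~\ref{blow}, $t_k\to1$, and this kernel has dimension at most $2d$. By minimality it has dimension exactly $2d$. Lemma~\ref{remove} now gives $\sum\theta_j\bT_j\in\R H$ for some $\theta\in\Theta$, a contradiction.
\end{proof}

Fix such a $\beta$, and write $S^m=\R^m\cup\{\infty\}$. By unique continuation we can fix two distinct points $x_*,x_{**}\in\R^m$ at which evaluation is injective on $\ker D_1$ and on $\ker D_{-1}$. Decomposing into eigenspaces of $Y$ gives the following.

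\begin{corollary}\label{model}
Let $Y\in\fh$ have operator norm $\|Y\|\le1$, and let $K_Y=\ker(D+\beta\otimes Y)$. Then $K_Y\ne0$ if and only if $\|Y\|=1$. Evaluation at $x_*$ and at $x_{**}$ is injective on $K_Y$. If $m\equiv3\pmod4$, the form $((\beta\otimes Y)\psi,\psi)_{L^2}$ is negative definite on $K_Y$.
\end{corollary}

\subsection{Winding maps on tubes}
A \emph{tube} is an open set $\Omega\subset\R^m$ with a diffeomorphism $(t,z,z')\colon\overline\Omega\to[0,\ell]\times\overline B^{m-1}$, where $z\in\C$ and $z'\in\R^{m-3}$. Its \emph{form} is $\beta_\Omega=1_\Omega\,dt$.

\begin{lemma}\label{tubes}
Let $U\subset\R^m$ be the complement in $S^m$ of finitely many disjoint closed balls. Then $1_U\beta$ is an $L^p$-limit of forms of tubes with $\overline\Omega\subset U$.
\end{lemma}
\begin{proof}
By Vitali's theorem, we can cover $U\cap\{\beta\ne0\}$, up to a set of small measure, by finitely many disjoint closed round cylinders in $U$, such that on each of them $\beta$ is close to a non-zero constant covector along the axis. Join the top of each cylinder to the bottom of the next by disjoint tubes in the remaining part of $U$. This is possible because $m\ge3$, and it gives a single tube. Reparametrize $t$ so that $dt$ is the given constant covector on each cylinder and is small in $L^p$ on the connecting pieces.
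\end{proof}

Choose $y_*\in N$ and orthonormal $v_1,v_2\in T_{y_*}N$ maximizing $\kappa_0=\|R_{y_*}(v_1,v_2)|_F\|$. Then $\kappa_0>0$. Put $\rho_0^2=2/\kappa_0$ and $Y_*=R_{y_*}(v_1,v_2)|_F/\kappa_0$.

For a large integer $L$, choose a smooth degree one map $\vartheta$ of $\R/2\pi\mathbb Z$ with $0\le\vartheta'\le2$, which equals $2\pi j/L$ on an interval $I_j$ around $2\pi j/L$ for each $j$. Let $\gamma=\rho_0(v_1\cos\vartheta+v_2\sin\vartheta)$. On a tube define
\[
s_n=nt+\arg z,\qquad\chi_n=\min\{1,\ nt,\ n(\ell-t),\ n|z|,\ n(1-|(z,z')|)\},
\]
\[
W_n=\exp_{y_*}\big(n^{-1/2}\chi_n\,\gamma(s_n)\big).
\]
This map is Lipschitz, equals $y_*$ on $\partial\Omega$, and satisfies $|dW_n|\le Cn^{1/2}$. In this subsection, constants depend on the tube but not on $n$ or $L$. By \eqref{radial}, the connection forms of $W_n$ are bounded and converge weakly to $\beta_\Omega\otimes Y_*$.

\begin{lemma}[Rigidity]\label{rigid}
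Let $w_n\colon\overline\Omega\to N$ satisfy $|dw_n|\le|dW_n|$ and $w_n=y_n$ on $\partial\Omega$, where $y_n\to y$. Then $d(w_n,y_n)\le Cn^{-1/2}$. The connection forms of $w_n$ in the radial gauge at $y_n$ are bounded. Each weak limit $A$ of them satisfies
\[
\|A-\beta_\Omega\otimes Y\|_{L^\infty}\le C/L\qquad\text{for some }Y\in\fh\text{ with }\|Y\|\le1 .
\]
\end{lemma}
\begin{proof}
The helicoidal plate $\{\chi_n=1,\ s_n\in I_j\}$ is connected: in the coordinates $(t,s_n,|z|,z')$ it is convex. The map $W_n$ is constant on it, and hence so is $w_n$. Every point of $\overline\Omega$ is within distance $C/n$ of a given plate. Therefore $\varphi_n=n^{1/2}\exp_{y_n}^{-1}w_n$ satisfies $|\varphi_n|\le C$ and $|d\varphi_n|\le Cn$. By \eqref{radial}, the connection form is $\frac1{2n}R_y(\varphi_n,d\varphi_n)+o(1)$.

The values of $\varphi_n$ on the plates subconverge to the vertices of a closed polygon $\hat\gamma$. Integrating $|dw_n|\le|dW_n|$ along a gradient line of $s_n$ from one plate to the next shows that its sides have length at most $2\pi\rho_0/L$. Parametrize $\hat\gamma$ piecewise linearly, with vertices at the points $2\pi j/L$. Then $|\hat\gamma'|\le\rho_0$.

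On compact subsets of $\Omega\setminus\{z=0\}$, each point is within $C/(nL)$ of a plate. So the error $\epsilon_n=\varphi_n-\hat\gamma_n$, where $\hat\gamma_n=\hat\gamma(s_n)$, satisfies $|\epsilon_n|\le C/L+o(1)$ there. We have
\[
R_y(\varphi_n,d\varphi_n)-R_y(\hat\gamma_n,d\hat\gamma_n)=R_y(\epsilon_n,d\varphi_n+d\hat\gamma_n)+d\big(R_y(\hat\gamma_n,\epsilon_n)\big).
\]
After division by $n$, the first term on the right is at most $C/L+o(1)$, and the second tends weakly to zero. This proves the estimate with $Y=\frac1{4\pi}\int_0^{2\pi}R_y(\hat\gamma,\hat\gamma')|_F$. Subtracting the mean of $\hat\gamma$ does not change $Y$, so Wirtinger's inequality gives
\[
\|Y\|\le\frac{\kappa_0}{4\pi}\int_0^{2\pi}|\hat\gamma'|^2\le\frac{\kappa_0\rho_0^2}2=1.\qedhere
\]
\end{proof}

\subsection{Gluing into $M$}
\begin{proposition}\label{initial}
Under the hypotheses of Theorem~\ref{main}, there are an open set $\Omega\subset M$ and $u_1\in Z$ such that every map in $Z\cap\cB(u_1)$ is good.
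\end{proposition}
\begin{proof}
\textbf{Step 1: The background.}
Fillings of $u_0$ on shrinking balls around a point $x_0$ converge strongly to $u_0$. By weak compactness and the closedness of $Z$, we may therefore assume that $u_0$ equals a constant $y_0$ near $x_0$, while still $Z\cap\cB(u_0)=\emptyset$. By compactness again, there is $C$ with
\begin{equation}\label{sobolev}
\|\psi\|_{L^{2m/(m-1)}}\le C\|\D^{\bar u}\psi\|_{L^{2m/(m+1)}}\qquad\text{for all }\bar u\in\cB(u_0)\text{ and all }\psi.
\end{equation}
This inequality is conformally invariant. So are $Z$, the sets $\cB(\cdot)$, and the property of being good.

\textbf{Step 2: Gluing.}
Let $r_n\to0$. Let $d^2$ be a smooth function on $M$ that is positive off $x_0$ and equals the squared distance to $x_0$ nearby. Put $g_n=(2r_n/(r_n^2+d^2))^2g$. In normal coordinates at $x_0$ divided by $r_n$, these metrics converge locally smoothly to the round metric on $\R^m\subset S^m$. The complement of $\{|x|\le r\}$ in $M$ has $g_n$-volume $O(r^{-m})$.

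Let $w_n\colon S^m\to N$ be constant on a fixed neighborhood of $\infty$, and let $\bar u_n\in\cB(u_0)$ have the same value near $x_0$. Inserting $w_n$ into $\bar u_n$ in these coordinates gives a map $u_n$. Suppose that, in trivializations parallel on that neighborhood, the potentials of $w_n$ are bounded in $L^\infty$ and converge weakly to $a$. Then, with respect to $g_n$:
\begin{enumerate}
\item[(a)] Unit eigenspinors along $u_n$ whose eigenvalues tend to zero subconverge, locally uniformly on $\R^m$, to a unit element of $\ker(D+a)$.
\item[(b)] If $\ker(D+a)\neq0$, then $\mu(\D^{u_n})\to0$.
\end{enumerate}
Indeed, \eqref{sobolev} bounds the eigenspinors in $L^{2m/(m-1)}$. So no $L^2$-mass is lost, and the singularity of the limit at $\infty$ is removable. This proves (a). For (b), cut off an element of the kernel near $\infty$ and use it as a test spinor.

\textbf{Step 3: A model with a kernel.}
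Choose smooth scatterers at $y_*$ as in Step~2 of the proof of Proposition~\ref{improve}. Let $\delta_k\to0$, and choose $x_{j,k}\to x_*$ as in Section~\ref{sec:insert}. By Lemma~\ref{tubes} there are tubes $\Omega_k$ whose closures avoid the $4\delta_k$-balls around the $x_{j,k}$, around $x_{**}$ and around $\infty$, such that
\[
\beta_{\Omega_k}\to\beta\ \text{ in }L^p,\qquad\|\beta_{\Omega_k}-\beta\|_{L^1}=O(\delta_k^m).
\]
Choose $L=L_k$ so large that the error $C/L$ of Lemma~\ref{rigid} for $\Omega_k$ tends to zero.

Let $D_k(\theta)$ be $D+\beta_{\Omega_k}\otimes Y_*$ with the scatterers inserted at the $x_{j,k}$. By Corollary~\ref{model} and Lemma~\ref{visible}, $J$ does not vanish on balanced unit elements of $K_{Y_*}$. Apply Lemma~\ref{close} with $\kappa=0$ and a fixed unit $\varphi\in K_{Y_*}$. It gives $\theta^k$ with $\ker D_k(\theta^k)\ne0$. By \eqref{slope}, for large $k$,
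\begin{equation}\label{transverse}
(\partial_\theta D_k(\theta^k)\psi,\psi)_{L^2}\ne0\quad\text{for all balanced unit }\psi\in\ker D_k(\theta^k).
\end{equation}

\textbf{Step 4: A map in $Z$.}
Fix such a $k$. Define a null-homotopic map $S^m\to N$ as follows.
\begin{itemize}
\item On $\Omega_k$ it is $W_n$.
\item Near the $x_{j,k}$ it consists of the scatterers with parameter $\theta$.
\item On $B_{\delta_k}(\infty)$ it is the rescaling of a fixed smooth radial scatterer at $y_*$, with $\|dw\|_{L^m}<\varepsilon_0$, which equals $y_0$ near its center. This part has trivial connection.
\item Elsewhere it is $y_*$.
\end{itemize}
Insert it into $u_0$ as in Step~2, and call the result $u_{k,n}(\theta)\in X$.

By (b), $\mu_n=\mu(\D^{u_{k,n}(\theta^k)})\to0$ with respect to $g_n$. We claim that for large $n$ there is $\theta$ with $|\theta-\theta^k|\le\sqrt{\mu_n}$ and $u_{k,n}(\theta)\in Z$. Otherwise Lemma~\ref{descent} gives balanced unit eigenspinors whose eigenvalues and $\theta$-derivatives tend to zero. All parallel sections of $\cC$ on the inserted ball extend over $M$, so their limit in (a) is balanced. This contradicts \eqref{transverse}. Denote the resulting element of $Z$ by $u_{k,n}$.

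\textbf{Step 5: Goodness.}
Let $\Omega$ be the copy of $\Omega_k$ in $M$. Suppose that for all large $k$ and all large $n$, depending on $k$, some $u\in Z\cap\cB(u_{k,n})$ is not good.

The map $u$ is constant on every connected open set where $u_{k,n}$ is constant. So it arises by inserting a map $w\colon S^m\to N$ into a map $\bar u$ with $|d\bar u|\le|du_0|$. Outside $\Omega_k$ and the $\delta_k$-balls, $w$ is a constant $y$. On $\Omega_k$ it satisfies the hypothesis of Lemma~\ref{rigid}. On the balls it consists of rescaled scatterers with uniformly bounded Lipschitz constants. In particular $w$ is null-homotopic, and $\bar u\in\cB(u_0)$.

Near $y$, the gradient of $\frac12d(\cdot,y)^2$ is a uniform limit of gradients of non-negative convex functions that vanish near $y$. Put $v=1_\Omega\operatorname{grad}\frac12d(\cdot,y)^2\circ u$. As $u$ is not good, there is a unit harmonic spinor $\psi$ along $u$ for which one of the following holds:
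\[
\psi(x_{**})=0;\qquad u|_\Omega\text{ is constant};\qquad m\equiv3\ (\mathrm{mod}\ 4)\text{ and }b_u[v](\psi,\psi)\ge0 .
\]
By \eqref{radial}, $R(v,du)$ is twice the connection form on $\Omega$, up to an error $O(n^{-1/2})$.

Let first $n\to\infty$, using (a) and Lemma~\ref{rigid}. Then let $k\to\infty$, using Lemma~\ref{blow}. We obtain $Y$ with $\|Y\|\le1$ and a unit $\psi\in K_Y$ for which one of the following holds:
\[
\psi(x_{**})=0;\qquad Y=0;\qquad m\equiv3\ (\mathrm{mod}\ 4)\text{ and }((\beta\otimes Y)\psi,\psi)_{L^2}\ge0 .
\]
Each contradicts Corollary~\ref{model}. So $u_1=u_{k,n}$ works for suitable $k$ and $n$.
\end{proof}

\section{Existence of Dirac-harmonic maps}\label{sec:proofs}
\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{initial} and Lemma~\ref{start} give a good energy. Its defect is a non-negative integer, so finitely many applications of Proposition~\ref{improve} lead to a good calm energy. Now apply Proposition~\ref{multiplier}.
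\end{proof}

From here on $\D^u$ acts on all of $\Sigma M\otimes u^*TN$ again.

\begin{proof}[Proof of Theorem~\ref{nonzero}]
Let $u_0$ minimize $\int e(u)$ in the given class. If \eqref{hyp} holds, Theorem~\ref{main} applies. Otherwise some $u\in\cB(u_0)$ has $\ker\D^u\ne0$. This $u$ is also a minimizer. By Lemma~\ref{regular} with $s=0$, it is smooth and harmonic for a conformal metric.

In the given dimensions $\Sigma M$ has a parallel real-linear isometric involution $c$ that anticommutes with Clifford multiplication \cite{Fr}. It preserves $\ker\D^u$, so there is a harmonic $\psi\ne0$ with $c\psi=\pm\psi$. Then $\mathcal R(u,\psi)=\mathcal R(u,c\psi)=-\mathcal R(u,\psi)$, and $(u,\psi)$ is Dirac-harmonic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{negative}]
We identify spinor bundles of nearby metrics as in \cite{BG}. There are countably many homotopy classes. For each of them, the set of metrics for which \eqref{hyp} holds with some $u_0$ is open, by weak compactness. It remains to show that it is dense.

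\textbf{Step 1: Minimizers have isomorphic connections.}
Let $B$ be a finite, possibly empty, union of open balls with disjoint closures. Consider two minimizers of $\int e(u)$ among the maps of the class that are locally constant on $B$. Join them by a geodesic homotopy $u_s$, which is again locally constant on $B$.

Almost everywhere, the fields $du_s(e_i)$ are Jacobi fields. Hence $|du_s|^2$ is convex in $s$, and minimality forces it to be constant. As the curvature is negative, $\partial_su_s\wedge du_s=0$, and so $R(\partial_su_s,du_s)=0$. Parallel transport along the homotopy therefore identifies the two pull-back connections.

If $u_0$ is one of these minimizers, then $\cB(u_0)$ consists of minimizers. It does not change when $g$ is changed inside $B$. Thus it suffices to make $\D^{u_0}$ invertible by a small change of $g$ inside $B$.

\textbf{Step 2: Choice of $B$.}
Choose finitely many points such that no non-zero harmonic spinor along an unconstrained minimizer vanishes at all of them. Let $B$ be the union of small balls around these points. As the radii shrink, the constrained minimizers subconverge weakly to unconstrained ones, by \eqref{fill}. So we can fix $B$ and $u_0$ such that no non-zero harmonic spinor along $u_0$ vanishes on $B$. This remains true for all metrics near $g$.

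Consider the metrics in a small open neighborhood of $g$ that differ from $g$ only on a compact subset of $B$. Call such a metric \emph{minimal} if $\dim\ker\D^{u_0}$ is least among them. We claim that for every minimal metric, every harmonic $\psi$ and every $k\equiv3\pmod4$ with $k\le m$,
\begin{equation}\label{forms}
(e_I\cdot\psi,\psi)=0\quad\text{on }B\quad\text{for }|I|=k .
\end{equation}
For $k=m$ this says that $\psi=0$ on $B$. The kernel is then zero, and the theorem follows.

\textbf{Step 3: The case $k=3$.}
We use an oscillating version of the second order spectral asymmetry studied in \cite{DLV}. Work in a small open subset of $B$, where the twisting connection is trivial. Let $\varphi$ be a function without critical points. Take an orthonormal coframe $(\theta^i)$ with $\theta^3=d\varphi/|d\varphi|$, and a cut-off function $\chi$. Replace $(\theta^1,\theta^2)$ by its image under $e^{sH}$, where
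\[
H=\chi\begin{pmatrix}\cos n\varphi&\sin n\varphi\\ \sin n\varphi&-\cos n\varphi\end{pmatrix}.
\]
The volume form does not change. In the trivialization given by a frame, the Dirac operator is
\[
\sum_ie_i\cdot\big(\partial_{e_i}+\tfrac12\operatorname{div}e_i\big)\pm\tfrac14\Big(\sum_i\theta^i\wedge d\theta^i\Big)\cdot{}.
\]
The divergences stay bounded as $n\to\infty$, because $e_1$ and $e_2$ annihilate $\varphi$. The three-form contains the term $2n\sinh^2(s\chi)\,\theta^1\wedge\theta^2\wedge d\varphi$, and its other terms are bounded. So the perturbed operator has the form
\[
\D+sD_1+s^2(D_2+nV')+O(s^3),\qquad V'=\pm\tfrac12\chi^2(\theta^1\wedge\theta^2\wedge d\varphi)\cdot{},
\]
with $D_1,D_2\colon W^{1,2}\to L^2$ bounded uniformly in $n$.

For fixed $n$ and small $s$ the perturbed metric is again minimal. Thus $\psi$ extends to a smooth family of harmonic spinors $\psi_s=\psi+s\psi_1+s^2\psi_2+O(s^3)$ with $\psi_s-\psi\perp\ker\D$. If $G$ is the generalized inverse of $\D$, then
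\[
\psi_1=-GD_1\psi,\qquad-\D\psi_2=D_1\psi_1+D_2\psi+nV'\psi .
\]
Pairing the second equation with $\psi$ and letting $n\to\infty$ gives $(V'\psi,\psi)_{L^2}=0$. The forms $V'$ span all three-forms with compact support in $B$. This proves \eqref{forms} for $k=3$.

\textbf{Step 4: From $k$ to $k+4$.}
Let $V$ be Clifford multiplication by a $k$-form with compact support in $B$. By \eqref{forms} for the perturbed metrics, $(V\psi_s,\psi_s)_{L^2}=0$. The coefficient of $s^2$ is $-2n(V\psi,GV'\psi)_{L^2}+O(1)$. Hence $(V\psi,GV'\psi)_{L^2}=0$ for all three-forms $V'$ with compact support in $B$.

Now take a local frame with $e_l=\nabla\varphi/|\nabla\varphi|$, and disjoint index sets $I,I'$ not containing $l$, with $|I|=k$ and $|I'|=3$. Put $V=\chi\cos(j\varphi)e_I$ and $V'=\chi\sin(j\varphi)e_{I'}$. As $j\to\infty$,
\[
j\,GV'\psi=\chi\cos(j\varphi)|d\varphi|^{-1}e_le_{I'}\psi+o(1)\quad\text{in }L^2 .
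\]
Indeed, $\D$ applied to the first term on the right gives $jV'\psi$ plus terms that tend weakly to zero, and $G$ is compact. It follows that $\int\chi^2|d\varphi|^{-1}(e_Ie_le_{I'}\psi,\psi)=0$. Since $\chi$, $\varphi$ and the frame are arbitrary, this is \eqref{forms} for $k+4$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{A} B.~Ammann. Are all Dirac-harmonic maps uncoupled? arXiv:2209.03074.
\bibitem{ADH} B.~Ammann, M.~Dahl, and E.~Humbert. Surgery and harmonic spinors. \emph{Adv. Math.} 220 (2009).
\bibitem{AG} B.~Ammann and N.~Ginoux. Dirac-harmonic maps from index theory. \emph{Calc. Var. Partial Differential Equations} 47 (2013).
\bibitem{Baer} C.~B\"ar. The Dirac operator on space forms of positive curvature. \emph{J. Math. Soc. Japan} 48 (1996).
\bibitem{B} B.~M.~B\'ek\'esi. A note on coupled Dirac-harmonic maps. arXiv:2610.10330.
\bibitem{BG} J.-P.~Bourguignon and P.~Gauduchon. Spineurs, op\'erateurs de Dirac et variations de m\'etriques. \emph{Comm. Math. Phys.} 144 (1992).
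\bibitem{CJLW} Q.~Chen, J.~Jost, J.~Li, and G.~Wang. Dirac-harmonic maps. \emph{Math. Z.} 254 (2006).
\bibitem{CJSZ} Q.~Chen, J.~Jost, L.~Sun, and M.~Zhu. Estimates for solutions of Dirac equations and an application to a geometric elliptic-parabolic problem. \emph{J. Eur. Math. Soc.} 21 (2019).
\bibitem{C} F.~H.~Clarke. \emph{Optimization and Nonsmooth Analysis}. Wiley, 1983.
\bibitem{DLV} R.~J.~Downes, M.~Levitin, and D.~Vassiliev. Spectral asymmetry of the massless Dirac operator on a 3-torus. arXiv:1306.5689.
\bibitem{DM} G.~V.~Dunne and H.~Min. Abelian zero modes in odd dimensions. \emph{Phys. Rev. D} 78 (2008).
\bibitem{EF} J.~Eells and M.~J.~Ferreira. On representing homotopy classes by harmonic maps. \emph{Bull. London Math. Soc.} 23 (1991).
\bibitem{Fr} T.~Friedrich. \emph{Dirac Operators in Riemannian Geometry}. American Mathematical Society, 2000.
\bibitem{GM} M.~Giaquinta and G.~Modica. Remarks on the regularity of the minimizers of certain degenerate functionals. \emph{Manuscripta Math.} 57 (1986).
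\bibitem{JSZ} J.~Jost, L.~Sun, and J.~Zhu. Dirac-harmonic maps with trivial index. arXiv:2209.04106.
\bibitem{JZ1} J.~Jost and J.~Zhu. Coupled Dirac-harmonic maps from closed spin tori. arXiv:2610.09754.
\bibitem{JZ2} J.~Jost and J.~Zhu. A complete existence criterion for coupled Dirac-harmonic maps from tori to surfaces. arXiv:2611.38279.
\bibitem{LY} M.~Loss and H.-T.~Yau. Stability of Coulomb systems with magnetic fields III. Zero energy bound states of the Pauli operator. \emph{Comm. Math. Phys.} 104 (1986).
\bibitem{SU} R.~Schoen and K.~Uhlenbeck. Boundary regularity and the Dirichlet problem for harmonic maps. \emph{J. Differential Geom.} 18 (1983).
\bibitem{U} K.~Uhlenbeck. Regularity for a class of non-linear elliptic systems. \emph{Acta Math.} 138 (1977).
\bibitem{W} J.~Wittmann. Short time existence of the heat flow for Dirac-harmonic maps on closed manifolds. \emph{Calc. Var. Partial Differential Equations} 56 (2017).
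\bibitem{Y} L.~Yang. A structure theorem of Dirac-harmonic maps between spheres. arXiv:0806.3803.
\end{thebibliography}

\end{document}
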